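# Primitive elements in tame Hall algebras by counting homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Li, extending a theorem of Hennecart, proved that the primitive elements of degree $n\delta$ in the Ringel–Hall algebra of a tame hereditary algebra are the regular primitive elements of integral zero. They also gave an explicit basis. We give short direct proofs of both results. The main tool is the count of homomorphisms out of a fixed module, sorted by kernel.

## 1. Introduction

Let $A$ be a connected finite-dimensional tame hereditary algebra over $\mathbb F_q$, with minimal positive imaginary root $\delta$. This covers all the algebras $\mathfrak A(Q,\sigma;q)$ attached in [DL] to an acyclic tame quiver $Q$ with automorphism $\sigma$. All modules are finite-dimensional.

Put $a_M=|\operatorname{Aut}M|$, and let $F^M_{XY}$ be the number of submodules $U\subseteq M$ with $U\cong Y$ and $M/U\cong X$. The Hall algebra $\mathcal H$ has the isomorphism classes $[M]$ as a $\mathbb C$-basis and is graded by dimension vector. Its associative product [R2] and its coproduct [Gr] are
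$$[X][Y]=\sum_{[M]}F^M_{XY}[M],\qquad 
\Delta[M]=\sum_{[X],[Y]}q^{\langle X,Y\rangle/2}\,\frac{a_Xa_Y}{a_M}F^M_{XY}\,[X]\otimes[Y],$$
where $\langle X,Y\rangle=\dim_{\mathbb F_q}\operatorname{Hom}(X,Y)-\dim_{\mathbb F_q}\operatorname{Ext}^1(X,Y)$. We omit the usual twist of the product, since it does not affect any statement below.

Fix $n\ge1$. An element $z=\sum z_M[M]\in\mathcal H_{n\delta}$ is *primitive* if $\Delta z=z\otimes1+1\otimes z$. It is *regular primitive* if it is supported on regular modules and the same equation holds when only terms with $X,Y$ regular are kept in $\Delta$. Denote these two spaces by $\mathrm{Prim}_n$ and $\mathrm{Prim}^{\rm reg}_n$, and put
$$\mathbb I(z)=\sum_{[M]}\frac{z_M}{a_M}.$$
On $\mathrm{Prim}^{\rm reg}_n$ this is the linear form $\mathbb I^{\rm reg}_{n\delta}=\{-,\mathbf 1^{\rm reg}_{n\delta}\}$ of [DL].

**Theorem A** ([DL, Theorem 1.1]). *For every $n\geq 1$,*
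$$\mathrm{Prim}_n=\{z\in\mathrm{Prim}^{\rm reg}_n:\ \mathbb I(z)=0\}.$$

The category of regular modules is a direct sum of tubes $\mathcal T_x$. Let $d_x\delta$ be the sum of the dimension vectors of the simple objects of $\mathcal T_x$, and let $q_x$ be the order of their endomorphism field. For $n=md_x$, let $p_m(x)$ be the regular primitive element supported on $\mathcal T_x$ that has coefficient $1$ at each indecomposable of $\mathcal T_x$ of dimension vector $n\delta$. These elements are known from [Mac, III.7] and [Hu1]. We reprove their uniqueness in §4 and their existence in the appendix.

**Theorem B** ([DL, Theorems 1.2 and 6.3]). *Fix $x$ with $n=md_x$. Then $\mathbb I(p_m(x))=1/(q_x^m-1)$, and the elements*
$$p_m(x)-\frac{q_y^{\,t}-1}{q_x^{\,m}-1}\,p_t(y)\qquad(y\ne x,\ \ td_y=n)$$
*form a basis of $\mathrm{Prim}_n$. If $A=\mathbb F_qQ$, then $q_x=q^{d_x}$ for all $x$, and these elements are $p_m(x)-p_t(y)$.*

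### Previous proofs

Hennecart [He] proved Theorem A for path algebras, together with part of Theorem B. Deng and Li [DL] treated the general case. These are the only proofs I know.

Both obtain the hard inclusion in Theorem A by showing numerically that $\mathrm{Prim}_n$ has codimension one in $\mathrm{Prim}_n^{\rm reg}$. In [DL] this uses:

* the formula for $\dim\mathrm{Prim}_n$ from [HX, ZZG, Ob, DOP];
* a case-by-case comparison of ranks of tubes with root multiplicities of affine Kac–Moody algebras;
* the classification of primitive elements for cyclic quivers [Sch, Hu1, He].

For Theorem B, Deng and Li also use an exceptional pair in an auxiliary quiver of type $\widetilde A$ to reduce $\mathbb I(p_m(x))$ to a sum over partitions. They evaluate that sum using Fourier transforms of Hall algebras and a Gauss sum over $\mathrm{GL}_n(\mathbb F_q)$.

### What is new

The theorems are theirs, and the proofs here are new. We use none of the ingredients just listed, nor Green's compatibility of product and coproduct. Beyond the textbook description of $A$-modules, we need associativity and one counting identity.

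* Applied to a preprojective module, the identity proves Theorem A by induction on the defect (§3). This proof does not mention tubes.
* Applied to an indecomposable of dimension vector $n\delta$, it computes $\mathbb I(p_m(x))$ for tubes of every rank at once (§4).

Sorting maps by their kernel or image is a familiar device from framed moduli problems [ER, Br]. The easy fact that primitive elements have regular support is proved as in [He] and [DL]. Related products of a preinjective and a preprojective module were computed explicitly, in defect one, in [Hu2].

## 2. Preliminaries

Theorem A needs three standard facts; see [DR] and [ARS, Ch. VIII].

**(F1)** The form $\langle X,Y\rangle$ is bilinear in the dimension vectors. The *defect* $\partial M=\langle\delta,M\rangle$ equals $-\langle M,\delta\rangle$. An indecomposable is preprojective, regular or preinjective according as its defect is negative, zero or positive.

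**(F2)** Order the three classes as preprojective, regular, preinjective. If $U$ is in a strictly earlier class than $V$, then $\operatorname{Hom}(V,U)=0=\operatorname{Ext}^1(U,V)$.

**(F3)** An indecomposable preinjective module is the only indecomposable with its dimension vector. Every nonzero preinjective module $J$ has an indecomposable summand $I$ with $\operatorname{Ext}^1(J,I)=0$. (Take a summand $\tau^jI_0$ with $I_0$ injective and $j$ minimal.)

By (F1) and (F2), a submodule of a regular module has defect $\le0$, and a quotient of a regular module has defect $\ge0$. In either case, defect zero forces it to be regular. A nonzero submodule of a preprojective module has defect $<0$.

The definition of the product gives
$$\operatorname{Ext}^1(U,V)=0\quad\Longrightarrow\quad [U\oplus V]\text{ is a nonzero multiple of }[U][V].\tag{1}$$

Given $z\in\mathcal H_{n\delta}$, we always write $f$ for the linear form on $\mathcal H$ defined by
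$$f([M])=z_M/a_M .$$
Thus $\mathbb I(z)=\sum_{[M]} f([M])$, and $f$ vanishes outside degree $n\delta$.

A *pair* will mean two nonzero modules $(X,Y)$ whose dimension vectors add up to $n\delta$. The *defect of the pair* is $\partial X=-\partial Y$. We say that $f$ *kills* the pair if $f([X][Y])=0$.

The coefficient of $[X]\otimes[Y]$ in $\Delta z$ is $q^{\langle X,Y\rangle/2}a_Xa_Y\,f([X][Y])$. Hence:

* $z$ is primitive if and only if $f$ kills all pairs;
* $z$ is regular primitive if and only if it has regular support and $f$ kills all pairs of regular modules.

**Lemma 1.** *If $z$ is regular primitive, then $f$ kills every pair of defect $\le0$.*

*Proof.* If $f([X][Y])\ne0$, there is an exact sequence $0\to Y\to M\to X\to0$ with $M$ regular. So $\partial X\ge0$. If $\partial X=0$, then $X$ and $Y$ are both regular, contradicting the hypothesis on $z$. ∎

**Lemma 2** (counting identity). *For every $z\in\mathcal H_{n\delta}$ and every module $N$,*
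$$\sum_{[M]}\bigl(|\operatorname{Hom}(N,M)|-1\bigr)f([M])\;=\;\sum_{K\subsetneq N}a_{N/K}\sum_{[Z]}f\bigl([Z][N/K]\bigr),\tag{2}$$
*where $K$ runs over the proper submodules of $N$.*

*Proof.* A map $N\to M$ with kernel $K$ is an embedding of $N/K$ in $M$. There are $a_{N/K}\sum_{[Z]}F^M_{Z,N/K}$ such embeddings. Sum over $K\ne N$, multiply by $f([M])$, and sum over $[M]$. ∎

## 3. Proof of Theorem A

**The inclusion $\subseteq$.** Let $z$ be primitive. A non-regular module $M$ of dimension vector $n\delta$ has defect zero, so it has both a preprojective and a preinjective summand. Write $M=P\oplus M'$, where $P$ is its preprojective part. By (F2) and (1), $f([M])$ is a multiple of $f([P][M'])=0$. So $z$ has regular support, and is therefore regular primitive.

Apply (2) to a simple projective module $N$. The right side is zero because $f$ kills all pairs and $\underline{\dim}\,N\neq n\delta$. The left side is $(q^{-n\,\partial N}-1)\,\mathbb I(z)$, with $\partial N<0$. Hence $\mathbb I(z)=0$.

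**The inclusion $\supseteq$.** Let $z$ be regular primitive with $\mathbb I(z)=0$. We show by induction on $d$ that $f$ kills every pair $(X,Y)$ of defect $d$. Lemma 1 covers $d\le0$, so let $d>0$.

*Case 1: $X$ is decomposable.* Since $\partial X>0$, the preinjective part of $X$ is nonzero. By (F2) and (F3), $X=X'\oplus I$ with $I$ indecomposable preinjective, $X'\neq0$ and $\operatorname{Ext}^1(X',I)=0$. By (1), $[X][Y]$ is a multiple of $[X']\bigl([I][Y]\bigr)$. This is a combination of products of pairs of defect $d-\partial I<d$, which $f$ kills by induction.

*Case 2: $Y$ is not preprojective.* Write $Y=P\oplus Y'$, where $P$ is the preprojective part and $Y'\neq0$. By (F2) and (1), $[X][Y]$ is a multiple of $\bigl([X][P]\bigr)[Y']$. This is a combination of products of pairs of defect $-\partial Y'\le0$, which $f$ kills.

*Case 3: $X$ is indecomposable and $Y$ is preprojective.* Apply (2) with $N=Y$. For regular $M$ of dimension vector $n\delta$ we have $\operatorname{Ext}^1(Y,M)=0$, so $|\operatorname{Hom}(Y,M)|=q^{\langle Y,n\delta\rangle}=q^{nd}$. The left side of (2) is therefore $(q^{nd}-1)\,\mathbb I(z)=0$.

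On the right side, the terms with $K\ne0$ involve pairs $(Z,Y/K)$ of defect $d+\partial K<d$. They vanish by induction. What remains is
$$0=a_Y\sum_{\underline{\dim}Z=\underline{\dim}X}f([Z][Y]).$$
Decomposable $Z$ contribute zero by Case 1. Since $X$ is indecomposable of positive defect, (F3) shows that the only indecomposable $Z$ is $X$. Hence $f([X][Y])=0$. ∎

## 4. Proof of Theorem B

We now use the standard description of tubes [DR, R1].

**(F4)** The regular modules form an exact abelian subcategory, closed under extensions. It is the direct sum of the tubes $\mathcal T_x$, with no nonzero maps or extensions between different tubes. The simple objects of $\mathcal T_x$ form one $\tau$-orbit $S_i$, $i\in\mathbb Z/r$, and their dimension vectors are linearly independent. Each indecomposable of $\mathcal T_x$ is uniserial in $\mathcal T_x$, with factors $S_i,S_{i+1},\dots$ from the top. There is exactly one for each top and each length.

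Consequently $\mathcal T_x$ contains modules of dimension vector $n\delta$ only if $n=md_x$ for some integer $m$. They are the objects in which each $S_i$ occurs exactly $m$ times.

Let $\mathrm{Prim}_n(x)$ be the space of regular primitive elements supported on $\mathcal T_x$. By (1), a regular primitive element has coefficient zero at any module with summands in two different tubes. Also, if $X,Y$ are regular and $F^M_{XY}\neq0$, then $M\in\mathcal T_x$ if and only if $X,Y\in\mathcal T_x$. Therefore
$$\mathrm{Prim}^{\rm reg}_n=\bigoplus_{x:\ d_x\mid n}\mathrm{Prim}_n(x).\tag{3}$$

**Proposition 3.** *Let $n=md_x$ and $z\in\mathrm{Prim}_n(x)$.*

*(a) For every indecomposable $E\in\mathcal T_x$ of dimension vector $n\delta$,*
$$z_E=(q_x^m-1)\,\mathbb I(z).$$

*(b) If $z\neq0$, then $\mathbb I(z)\ne0$.*

*Proof.* (a) Let $\mathcal C\subseteq\mathcal T_x$ be the abelian subcategory of objects whose Loewy length in $\mathcal T_x$ is at most $mr$. Note that $mr$ is the length of $E$. If $W\to E$ is an epimorphism in $\mathcal C$, then some indecomposable summand of $W$ maps onto the uniserial object $E$. It does so isomorphically, since its length is at most $mr$. So the epimorphism splits, and $E$ is projective in $\mathcal C$.

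Every $M\in\mathcal T_x$ of dimension vector $n\delta$ lies in $\mathcal C$ and has the top of $E$ as a composition factor $m$ times. Hence $|\operatorname{Hom}(E,M)|=q_x^m$.

Now apply (2) with $N=E$. The left side is $(q_x^m-1)\,\mathbb I(z)$. On the right, the terms with $K\ne0$ involve pairs of defect $\partial K\le0$, and vanish by Lemma 1. For $K=0$ only $Z=0$ contributes, and it gives $a_Ef([E])=z_E$.

(b) Write $h$ for $\dim\operatorname{Hom}$. For a non-split sequence $0\to Y\to L\to X\to0$ we have the standard inequality
$$h(L,L)\le h(L,X)+h(L,Y)<h(X\oplus Y,X)+h(X\oplus Y,Y)=\dim\operatorname{End}(X\oplus Y).$$
It is strict because $\mathrm{id}_Y$ does not extend to $L$.

Choose $M$ with $z_M\ne0$ and $\dim\operatorname{End}M$ minimal. If $M=X\oplus Y$ with $X,Y\neq0$, the inequality gives $0=f([X][Y])=F^M_{XY}f([M])\neq0$, a contradiction. So $M$ is indecomposable, and (a) gives $\mathbb I(z)\ne0$. ∎

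*Proof of Theorem B.* By (b), $\dim\mathrm{Prim}_n(y)\le1$ for every $y$. So $p_t(y)$ is unique, and by (3) the $p_t(y)$ with $td_y=n$ form a basis of $\mathrm{Prim}_n^{\rm reg}$. By (a), $\mathbb I(p_t(y))=1/(q_y^t-1)$. The listed elements therefore form a basis of the kernel of $\mathbb I$ on $\mathrm{Prim}_n^{\rm reg}$. By Theorem A, this kernel is $\mathrm{Prim}_n$. ∎

**Remark 4.** The two identities used in [DL] are now corollaries. The nilpotent representations of the cyclic quiver with $r$ vertices form a tube with $q_x=q$ for an acyclic quiver of type $\widetilde A_r$. So their normalized primitive element $p_n^{(r)}$ satisfies $\mathbb I(p_n^{(r)})=1/(q^n-1)$ for every $r$. For $r=1$, inserting Macdonald's formula for $p_n^{(1)}$ gives
$$\sum_{\lambda\vdash n}\frac{\prod_{s=1}^{\ell(\lambda)-1}(1-q^s)}{a_\lambda(q)}=\frac1{q^n-1},$$
where $a_\lambda(q)$ is the number of automorphisms of the nilpotent $\mathbb F_q[T]$-module of type $\lambda$.

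**Remark 5.** Deng and Li write $q^{e_x}$ for our $q_x$, and set $e_x=d_x$ for non-homogeneous tubes. When $\sigma\ne\mathrm{id}$, one should instead define $e_x$ by $q^{e_x}=|\operatorname{End}S_i|$ for these tubes too, because the two conventions can differ. For example, let $Q$ be the connected double cover of the triangle $1\to2\to3$, $1\to3$, and let $\sigma$ be the deck transformation. The simple module at vertex $2$ lies in a tube of rank two with $d_x=1$ and $q_x=q^2$.

## Appendix. Existence of $p_m(x)$

The elements $p_m(x)$ are part of the statement of Theorem B, and [DL] takes them from [Mac, Hu1]. They play no role in Theorem A. We include a direct construction because a general tube is described by a cyclic quiver with *semilinear* arrows (compare [Ku]). The construction uses the classical idea of obtaining cuspidal functions as character sums over irreducible operators (compare [Lu]).

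Let $n=md_x$ and $\ell=mr$. By Proposition 3, it suffices to find one nonzero $z\in\mathrm{Prim}_n(x)$ and rescale it. If $\ell=1$, take the class of the simple object. Assume $\ell\ge2$.

**Step 1: coordinates on the tube.** As shown in Proposition 3(a), the $r$ indecomposables of length $\ell$ are projective in $\mathcal C$. Their sum is a generator. Hence $\mathcal C\simeq B\text{-mod}$ for a finite-dimensional $\mathbb F_q$-algebra $B$ whose radical $J$ satisfies $J^\ell=0$ and $B/J\cong D:=(\mathbb F_{q_x})^r$.

By Wedderburn's principal theorem we may regard $D$ as a subalgebra of $B$, with primitive idempotents $e_i$. Since $D\otimes_{\mathbb F_q}D$ is semisimple, $J=W\oplus J^2$ as $D$-bimodules. By (F4), $We_i=e_{i+1}We_i$ has $q_x$ elements. Choose $0\ne t_i\in We_i$ and put $t=\sum t_i$. Then $t$ is a basis of $W$ over $D$ on either side. So $tc=\theta(c)t$ for $c\in D$, where $\theta$ is an $\mathbb F_q$-automorphism of $D$ with $\theta(e_i)=e_{i+1}$. The surjection $D[t;\theta]/(t^\ell)\to B$ is bijective, since both rings have $q_x^{r\ell}$ elements.

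Thus the objects of $\mathcal T_x$ of dimension vector $n\delta$ are the modules $M_u=(V,u)$, where $V=D^m$ and $u$ is a nilpotent $\theta$-semilinear operator on $V$.

**Step 2: a primitive element.** Let $\Omega$ be the set of $\theta^{-1}$-semilinear operators on $V$ that preserve no $D$-submodule other than $0$ and $V$. Let $\psi$ be a nontrivial additive character of $\mathbb F_q$, and let $\operatorname{tr}$ denote the trace over $\mathbb F_q$. The function
$$\varphi(u)=\sum_{w\in\Omega}\psi(\operatorname{tr}(uw))$$
is invariant under conjugation by $\operatorname{Aut}_DV$. So $z_{M_u}=\varphi(u)$ defines an element $z$ supported on $\mathcal T_x$.

Let $(X,Y)$ be a pair in $\mathcal T_x$. Write $Y\oplus X=(V,u_0)$, and let $U\subset V$ underlie $Y$. Let $\mathfrak n$ be the space of $\theta$-semilinear operators $b$ with $bV\subseteq U$ and $bU=0$. Sending $b$ to the extension $M_{u_0+b}$ is a surjective linear map $\mathfrak n\to\operatorname{Ext}^1(X,Y)$. Riedtmann's formula [Rie] states that
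$$\frac{F^M_{XY}}{a_M}=\frac{\#\{\xi\in\operatorname{Ext}^1(X,Y)\text{ with middle term}\cong M\}}{a_Xa_Y\,|\operatorname{Hom}(X,Y)|}.$$
Hence $f([X][Y])$ is a multiple of
$$\sum_{b\in\mathfrak n}\varphi(u_0+b)=\sum_{w\in\Omega}\psi(\operatorname{tr}(u_0w))\sum_{b\in\mathfrak n}\psi(\operatorname{tr}(bw)).$$

Each inner sum is zero, because the linear form $b\mapsto\operatorname{tr}(bw)$ on $\mathfrak n$ is nonzero. Indeed, $wU\not\subseteq U$, so some simple $D$-submodule $L\subseteq U$ has $wL\not\subseteq U$. Write $V=U\oplus wL\oplus C$. For $c\in D$, define $b\in\mathfrak n$ by $b(wv)=cv$ for $v\in L$, and $b=0$ on $U\oplus C$. Then $bw$ has image in $L$ and acts on $L$ as $c$. Its trace is nonzero for suitable $c$.

So $z\in\mathrm{Prim}_n(x)$. Since $\varphi(0)=|\Omega|$, it remains to show that $\Omega$ is nonempty.

**Step 3: $\Omega\neq\varnothing$.** Let $s$ be the order of $\theta$. The fixed ring $F=D^\theta$ is a field; let $F'$ be its extension of degree $m$. Identify $V$ with the ring $R=D\otimes_FF'$, on which $\theta$ acts with fixed ring $F'$. This ring is a product of finite fields, permuted transitively by $\theta$.

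The norm $a\mapsto a\,\theta(a)\cdots\theta^{s-1}(a)$ maps $R^\times$ onto $F'^\times$, because on elements $(a_1,1,\dots,1)$ it is the norm of an extension of finite fields. Choose $a$ whose norm $g$ generates $F'^\times$, and put $w(v)=a\,\theta^{-1}(v)$. Then $w^s$ is multiplication by $g$. A $w$-stable $D$-submodule is therefore an ideal of $R$, and it is $\theta$-stable. So it is $0$ or $R$, and $w\in\Omega$. ∎

## References

[ARS] M. Auslander, I. Reiten, S. Smalø, *Representation Theory of Artin Algebras*, Cambridge Univ. Press, 1995.

[Br] T. Bridgeland, Hall algebras and curve-counting invariants, *J. Amer. Math. Soc.* 24 (2011).

[DL] B. Deng, W. Li, Primitive elements in Ringel–Hall algebras of tame hereditary algebras, arXiv:2603.08169 (2026).

[DOP] B. Deng, K. Obul, Y. Pang, Representations of quivers with automorphisms over finite fields (in Chinese), *Sci. Sin. Math.* 47 (2017).

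[DR] V. Dlab, C. M. Ringel, *Indecomposable Representations of Graphs and Algebras*, Mem. Amer. Math. Soc. 173, 1976.

[ER] J. Engel, M. Reineke, Smooth models of quiver moduli, *Math. Z.* 262 (2009).

[Gr] J. A. Green, Hall algebras, hereditary algebras and quantum groups, *Invent. Math.* 120 (1995).

[He] L. Hennecart, Isotropic cuspidal functions in the Hall algebra of a quiver, *Int. Math. Res. Not.* 2021, no. 15; arXiv:1903.04378.

[HX] J. Hua, J. Xiao, On Ringel–Hall algebras of tame hereditary algebras, *Algebr. Represent. Theory* 5 (2002).

[Hu1] A. Hubery, Symmetric functions and the centre of the Ringel–Hall algebra of a cyclic quiver, *Math. Z.* 251 (2005).

[Hu2] A. Hubery, The composition algebra of an affine quiver, arXiv:math/0403206.

[Ku] D. Kussin, Weighted noncommutative regular projective curves, arXiv:1412.0290.

[Lu] G. Lusztig, Fourier transforms on a semisimple Lie algebra over $\mathbb F_q$, in *Algebraic Groups, Utrecht 1986*, Lecture Notes in Math. 1271, Springer, 1987.

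[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford Univ. Press, 1995.

[Ob] A. Obul, Minimal generating system of Ringel–Hall algebras of affine valued quivers, *J. Algebra* 297 (2006).

[Rie] C. Riedtmann, Lie algebras generated by indecomposables, *J. Algebra* 170 (1994).

[R1] C. M. Ringel, Representations of $K$-species and bimodules, *J. Algebra* 41 (1976).

[R2] C. M. Ringel, Hall algebras, in *Topics in Algebra*, Banach Center Publ. 26, Part 1, 1990.

[Sch] O. Schiffmann, The Hall algebra of a cyclic quiver and canonical bases of Fock spaces, *Int. Math. Res. Not.* 2000, no. 8.

[ZZG] P. Zhang, Y. Zhang, J. Guo, Minimal generators of Ringel–Hall algebras of affine quivers, *J. Algebra* 239 (2001).
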